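\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{calculation}{Calculation}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\rej}{rej}

\title{From queries to samples by discarding collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer, Lachish and Vasudev proved that a property with a non-adaptive constant-query test can also be tested by reading each input letter independently with probability $O(n^{-\alpha})$, for a constant $\alpha>0$. We give a proof of about one page. It treats $1$-sided, $2$-sided and partial tests together, and its bounds are at least as good as theirs. A small change covers adaptive tests as well.

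The sampling test guesses the input on a small core, runs the original test many times, and discards every run that shares an index outside the core with an earlier run. The analysis consists of a greedy choice of the core and a Chernoff bound. The original test is not preprocessed, and no sunflower-type or spreadness lemma is needed.
\end{abstract}

\section{Introduction}

Let $\Xi$ be a finite alphabet and let $L\subseteq\Xi^n$ be a property. An {\em $\epsilon$-test} for $L$ reads a few letters of an unknown word, and has to reject words that are $\epsilon$-far from $L$ with higher probability than words in $L$. We call the guaranteed difference between these probabilities the {\em gap} of the test. The test is {\em non-adaptive} if it chooses all its queries before seeing any answer. It is {\em sample-based} \cite{GGR,GR} if it reads every index independently with the same probability $p$, so that its queries have nothing to do with $L$.

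Which properties can be tested from a sample of sublinear size? Goldreich and Ron \cite{GR} obtained such tests from proximity-oblivious tests whose individual queries are nearly uniform. Fischer, Goldhirsh and Lachish \cite{FGL} dropped the uniformity assumption for $1$-sided tests over $\{0,1\}$. Fischer, Lachish and Vasudev \cite{FLV} then converted every non-adaptive $q$-query test to one with $p=O(n^{-\alpha})$, where $\alpha=\Omega(1/(q\log q)^2)$ when the other parameters are fixed. Their proof amplifies the test, reduces its support to linear size, and in the $2$-sided case also makes its distribution uniform. It then decomposes the support according to degrees and extracts {\em pompoms}, which are families of query sets that are disjoint outside a common core.

Much of the later work was motivated by relaxed locally decodable codes, starting with Gur and Lachish \cite{GL}. Dall'Agnol, Gur and Lachish \cite{DGL} extended the conversion to adaptive algorithms, using a partition into relaxed sunflowers and the Hajnal--Szemer\'edi theorem. Goldreich \cite{Gol} simplified the argument for decoders, and avoided amplification by separating heavy indexes from light ones. His exponent is $\Omega(1/q^2)$ for non-adaptive decoders and $\Omega(1/q^3)$ for adaptive ones. Goldberg, Gur and Saraogi \cite{GGS1} reached $\Omega(1/q)$ for non-adaptive decoders, through a spreadness extraction lemma and Janson's inequality. Carenini \cite{Car} obtained a near-optimal conversion for non-adaptive $2$-sided tests, through a ranked spreadness lemma and a lower tail bound.\footnote{Our description of \cite{Car} relies on the account in \cite[Section 2.3]{GGS2}.} Most recently, \cite{GGS2} reached $\Omega(1/q)$ for adaptive decoders, by combining spreadness with a capped estimator and concentration for self-bounding functions.

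Here we give an elementary proof of the theorem of \cite{FLV}, in the following form.

\begin{theorem}[the conversion, informally]\label{thm:informal}
If a property of words in $\Xi^n$ has a non-adaptive $\epsilon/2$-test with $q$ queries and gap $\gamma$, then it has a sample-based $\epsilon$-test with error $1/10$ and $p=O(n^{-\gamma/(2q^2)})$. The hidden coefficient is $(\log|\Xi|)^{1/q}$ times a function of $q$, $\gamma$ and $\epsilon$. The conversion preserves $1$-sided error, and applies also to partial tests.
\end{theorem}

The formal statement is Theorem \ref{thm:main}. It implies both quantitative theorems of \cite{FLV}, including their exponent of exactly $1/q^2$ for tests with small error. Unlike in \cite{FLV}, the exponent for general $2$-sided tests does not depend on $\epsilon$ or $|\Xi|$. In Section \ref{sec:adaptive} the same argument gives the conversion of adaptive tests from \cite{DGL}, without the $\log^2q$ loss in the exponent. We do not recover the stronger exponent $\Omega(1/q)$ of the works based on spreadness. The contribution is the simplicity of the proof.

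\subsection{Implications for multitests}

A single sample can be used to test many properties at once, which \cite{FLV} call a {\em multitest}. For $r$ properties the error of each test has to be of order $1/r$, and achieving this by repetition multiplies $p$ by $\log r$. Our analysis gives that error directly, for a factor of $(\log r)^{1/q}$. For a constant gap, a sublinear sample therefore serves $\exp(n^{\Omega(1/q)})$ properties. Section \ref{sec:implications} has the details.

\subsection{Methods used}

The outer strategy is that of \cite{FLV}. A sample will miss most of the indexes that the test queries often, so we try all assignments to a small {\em core} of such indexes. For each assignment we estimate from the sample how likely the test is to reject, and the estimate has to be reliable enough for a union bound over the assignments.

The difficulty is that query sets overlap, so the events that they are sampled are dependent. Earlier proofs handle this by studying the family of all query sets. They either find disjoint subfamilies in it, or bound its overlaps through spreadness. We do not examine this family. We run the test repeatedly, and discard a run if it {\em collides} with an earlier one outside the core. Each surviving run uses a part of the sample that has not been looked at before, so a Chernoff bound applies to both tails. In the language of \cite{FLV}, the surviving runs form a pompom by construction. They also represent the test, since they were drawn from its own distribution and only a bounded share of them is expected to be lost.

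All that we need from the core is that no small set outside it is likely to be queried. To achieve this we keep adding offending sets to the core. Each addition moves a fixed share of the $q$ queries into the core, so the process ends quickly.

Several ingredients have earlier sources. The core lemma is a variant of Goldreich's separation of heavy and light indexes \cite{Gol}, stated for sets instead of degrees. Weighting a run by the inverse of its probability of being seen goes back to Horvitz and Thompson \cite{HT}. It is used in this context in \cite{Car,GGS2}, and \cite{Car} also accepts when some assignment has a low estimated rejection probability. For adaptive tests we take from \cite{GGS2} the idea of trying every core, with an estimate whose soundness holds for all of them. The step that we have not seen elsewhere is the run-by-run simulation, which replaces the structural and concentration arguments of those works.

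\section{Preliminaries}

\subsection{Large deviation bounds}

Our only probabilistic tool is the Chernoff bound, in its standard form for variables that are revealed one at a time. We include the usual proof.

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $X_1,\ldots,X_N$ be random variables with values in $[0,1]$, let $X$ be their sum, and let $c,\pi\in[0,1]$ and $\eta\in(0,1]$.
\begin{enumerate}
\item If always $\E[X_j\mid X_1,\ldots,X_{j-1}]\le c\pi$, then $\Pr[X\ge(c+\eta/2)\pi N]\le e^{-\eta^2\pi N/16}$.
\item If always $\E[X_j\mid X_1,\ldots,X_{j-1}]\ge c\pi$, then $\Pr[X\le(c-\eta/2)\pi N]\le e^{-\eta^2\pi N/16}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lambda=\eta/4$ in the first case and $\lambda=-\eta/4$ in the second. We have $e^{\lambda x}\le1+(e^\lambda-1)x$ on $[0,1]$, and $e^\lambda-1\le\lambda+\lambda^2$. In both cases the conditional expectation of $e^{\lambda X_j}$ is thus at most $1+(e^\lambda-1)c\pi\le e^{\lambda c\pi+\lambda^2\pi}$, and so $\E[e^{\lambda(X-c\pi N)}]\le e^{\lambda^2\pi N}$. The event in question is $\lambda(X-c\pi N)\ge2\lambda^2\pi N$, and by Markov's inequality its probability is at most $e^{-\lambda^2\pi N}$.
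\end{proof}

\subsection{Words and distributions}

Throughout, $|\Xi|\ge2$, $q\geq 1$, $0<\epsilon\le1$ and $0<\delta<1/2$. For $w\in\Xi^n$ and $C\subseteq[n]$, the restriction of $w$ to $C$ is $w_C$. For $\sigma\in\Xi^C$, the word $w_{\sigma,C}$ agrees with $\sigma$ on $C$ and with $w$ elsewhere. A word is {\em $\epsilon$-far} from $L$ if it differs from every word of $L$ in more than $\epsilon n$ places. If $w$ is $\epsilon$-far from $L$ and $|C|\le\epsilon n/2$, then by the triangle inequality every $w_{\sigma,C}$ is $\epsilon/2$-far from $L$.

We write $U\sim\mu_p$ when $U\subseteq[n]$ contains each index independently with probability $p$. For $p\ge1$ this means that $U=[n]$.

\subsection{Property testing}

\begin{definition}[$(\epsilon,a,b)$-test]
Let $L'\subseteq L\subseteq\Xi^n$ and $0\le a<b\le1$. An {\em $(\epsilon,a,b)$-test} for $(L',L)$ is a randomized query algorithm that rejects each word of $L'$ with probability at most $a$, and each word that is $\epsilon$-far from $L$ with probability at least $b$. Its {\em gap} is $b-a$. It is {\em $1$-sided} if $a=0$, and it is an {\em $\epsilon$-test with error $\delta$} if $a\le\delta$ and $b\ge1-\delta$. It is {\em $p$-sampling} if its query set is drawn from $\mu_p$.
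\end{definition}

These are the partial tests of \cite{FGL,FLV}, and ordinary tests are the case $L'=L$. A test with error $\delta$ has gap at least $1-2\delta$, or at least $1-\delta$ if it is $1$-sided.

A {\em run} of a test is the deterministic algorithm obtained by drawing all of its coins. We write $\rej(v)$ for the probability that a run rejects the word $v$. If the test is non-adaptive and makes $q$ queries, then every run has a query set $Q$ of size at most $q$, and its verdict on $v$ depends only on $v_Q$.

\section{A conversion of a non-adaptive test to a sampling test}\label{sec:main}

This section proves the main result, for $1$-sided and $2$-sided tests at once.

\begin{theorem}\label{thm:main}
Suppose that $(L',L)$ has a non-adaptive $(\epsilon/2,a,b)$-test with $q$ queries, and let $m$ be a positive integer for which $\eta=b-a-q/(m+1)$ is positive. Then $(L',L)$ has a $p$-sampling $\epsilon$-test with error $\delta$, for every $p>0$ satisfying
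\begin{equation}\label{eq:p}
p^q\ \ge\ \frac{32q\ln(|\Xi|/\delta)}{\eta^2}\cdot(\epsilon n/2)^{-1/m}.
\end{equation}
If the original test is $1$-sided, then so is the sampling test.
\end{theorem}

Theorem \ref{thm:informal} follows by taking $\gamma=b-a$ and $m=\lfloor2q/\gamma\rfloor$, for which $\eta>\gamma/2$ and $1/(qm)\ge\gamma/(2q^2)$. Theorems 3.1 and 5.1 of \cite{FLV} follow by taking $m=q$, as Calculation \ref{calc:flv} in the appendix verifies.

To see the idea, suppose first that every set of at most $qN$ indexes is unlikely to be queried. Then each of $N$ independent runs is unlikely to meet its predecessors. A run that avoids them, and makes $q$ queries, falls inside the sample with probability $p^q$, whatever happened earlier. So we get to see about $p^qN$ typical runs, and can count how many of them reject. In general the supposition holds only outside a core, whose values we must guess. To pay for the guessing, $N$ has to be much larger than the core. The following lemma provides such a core.

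\begin{lemma}[core lemma]\label{lem:core}
Let $Q$ be a random subset of $[n]$ of size at most $q$, let $M\ge1$, and let $m$ be a positive integer. There is a set $C\subseteq[n]$ with $|C|+1\le M^m$, such that every $D\subseteq[n]\setminus C$ of size at most $(M-1)(|C|+1)$ satisfies $\Pr[Q\cap D\ne\emptyset]\le q/(m+1)$.
\end{lemma}

\begin{proof}
Start with $C=\emptyset$, and as long as some $D$ violates the conclusion, add it to $C$. Each step multiplies $|C|+1$ by at most $M$, and increases $\E|Q\cap C|$ by more than $q/(m+1)$. Since $\E|Q\cap C|\le q$, there are at most $m$ steps.
\end{proof}

We now fix the parameters. We may assume that $p<1$, since otherwise we read the whole word and check whether it is in $L$. Set $M=(\epsilon n/2)^{1/m}$, and note that \eqref{eq:p} then forces $M>2$. Let $C$ be given by Lemma \ref{lem:core} for the query set of a random run, so that $|C|<\epsilon n/2$. Finally set
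\begin{equation}\label{eq:N}
N=\lceil(M-1)(|C|+1)/q\rceil .
\end{equation}

\begin{definition}[score]\label{def:score}
Draw $U\sim\mu_p$ and $N$ runs of the test, all independently. Let $P_j$ be the set of queries of run $j$ outside $C$, and let $D_j=P_1\cup\cdots\cup P_{j-1}$. For $v\in\Xi^n$ put
$$X_j(v)=\begin{cases}p^{\,q-|P_j|}&\text{if $P_j\subseteq U\setminus D_j$ and run $j$ rejects $v$,}\\ 0&\text{otherwise.}\end{cases}$$
The {\em score} of $v$ is $X(v)=\sum_{j=1}^NX_j(v)$.
\end{definition}

Each $X_j(v)$ lies in $[0,1]$, and computing it requires only the letters of $v$ in $C\cup U$.

\begin{lemma}\label{lem:score}
For every fixed $v\in\Xi^n$ and $j\in[N]$,
$$p^q\Big(\rej(v)-\frac q{m+1}\Big)\ \le\ \E[X_j(v)\mid X_1(v),\ldots,X_{j-1}(v)]\ \le\ p^q\rej(v).$$
\end{lemma}

\begin{proof}
Condition on the first $j-1$ runs and on $U\cap D_j$. These determine $X_1(v),\ldots,X_{j-1}(v)$, so it is enough to prove the bounds under this conditioning. Run $j$ is still a random run, and the indexes outside $D_j$ still belong to $U$ independently with probability $p$. A run that avoids $D_j$ thus has $P_j\subseteq U$ with probability $p^{|P_j|}$. Hence the conditional expectation of $X_j(v)$ is exactly
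$$p^q\cdot\Pr[\text{a random run rejects $v$ and makes no query in $D_j$}].$$
Since $D_j$ is disjoint from $C$ and $|D_j|\le q(N-1)\le(M-1)(|C|+1)$, a random run makes a query in $D_j$ with probability at most $q/(m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On input $w$, the sampling test draws $U$ and the runs as in Definition \ref{def:score}, and reads $w_U$. It accepts if and only if
$$X(w_{\sigma,C})\le(a+\eta/2)p^qN\qquad\text{for some }\sigma\in\Xi^C.$$
All these scores can be computed from $w_U$. Since $N\ge M(|C|+1)/(2q)$, inequality \eqref{eq:p} shows that the bound of Lemma \ref{lem:chernoff} for $\pi=p^q$ is
$$e^{-\eta^2p^qN/16}\le(\delta/|\Xi|)^{|C|+1}\le\delta|\Xi|^{-|C|}.$$

Suppose that $w\in L'$, and take $\sigma=w_C$, so that $w_{\sigma,C}=w$. The conditional expectations in Lemma \ref{lem:score} are at most $ap^q$. By the first part of Lemma \ref{lem:chernoff}, this $\sigma$ causes acceptance with probability at least $1-\delta$. If $a=0$ then $X(w)=0$ with probability $1$, so the sampling test is $1$-sided.

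Suppose that $w$ is $\epsilon$-far from $L$. Then every $w_{\sigma,C}$ is $\epsilon/2$-far from $L$, so its conditional expectations in Lemma \ref{lem:score} are at least $(b-q/(m+1))p^q=(a+\eta)p^q$. By the second part of Lemma \ref{lem:chernoff}, each $\sigma$ causes acceptance with probability at most $\delta|\Xi|^{-|C|}$. Summing over the $|\Xi|^{|C|}$ assignments, $w$ is accepted with probability at most $\delta$.
\end{proof}

\section{A conversion of an adaptive test to a $2$-sided sampling test}\label{sec:adaptive}

The proof of the theorem of \cite{FLV} is now complete. This section shows that the argument also handles adaptive tests.

\begin{theorem}\label{thm:adaptive}
If $\ln(|\Xi|/\delta)$ is replaced by $\ln(2n|\Xi|/\delta)$ in \eqref{eq:p}, then Theorem \ref{thm:main} holds also for adaptive tests, except for its claim about $1$-sided error.
\end{theorem}

The right core now depends on the input, so as in \cite{GGS2} we try all cores. We also score accepting runs instead of rejecting ones. A wrong core may cause many collisions, but these can only lower the score, and so they do not help a far word.

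\begin{proof}
As before, assume that $p<1$ and set $M=(\epsilon n/2)^{1/m}>2$. Assume also that no run repeats a query. The sampling test reads $w_U$ for $U\sim\mu_p$. For every $C$ with $|C|<\epsilon n/2$ and every $\sigma\in\Xi^C$, it defines $N$ by \eqref{eq:N}, sets $D=\emptyset$, and simulates $N$ independent runs in turn, as follows.
\begin{itemize}
\item A query in $C$ is answered from $\sigma$, and a query in $D$ aborts the run.
\item Any other query $i$ is added to $D$. It is answered by $w_i$ if $i\in U$, and otherwise it aborts the run.
\end{itemize}
A run that accepts after $k$ queries outside $C$ scores $p^{q-k}$, and any other run scores $0$. The test accepts if for some pair $(C,\sigma)$ the total score is at least $(1-b+\eta/2)p^qN$.

Fix a pair $(C,\sigma)$, and condition on its simulation up to the start of some run. Membership in $U$ has been examined only for the current set $D$, which has size at most $q(N-1)$. The next run is completed exactly when the queries that it would make to $w_{\sigma,C}$ outside $C$ all lie in $U\setminus D$. As in Lemma \ref{lem:score}, its expected score is therefore
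\begin{equation}\label{eq:adaptive}
p^q\cdot\Pr[\text{a random run on $w_{\sigma,C}$ accepts and makes no query in $D$}].
\end{equation}
The bound of Lemma \ref{lem:chernoff} for this pair is now at most $(\delta/(2n|\Xi|))^{|C|+1}$.

If $w$ is $\epsilon$-far from $L$, then \eqref{eq:adaptive} is at most $(1-b)p^q$ for every pair. There are at most $(n|\Xi|)^s$ pairs with $|C|=s$, so the test accepts with probability at most $\sum_{s\ge0}(n|\Xi|)^s(\delta/(2n|\Xi|))^{s+1}\le\delta$.

If $w\in L'$, let $C$ be given by Lemma \ref{lem:core} for the query set of a random run on $w$, and let $\sigma=w_C$. Then \eqref{eq:adaptive} is at least $(1-a-q/(m+1))p^q=(1-b+\eta)p^q$, so this pair causes acceptance with probability at least $1-\delta$.
\end{proof}

\section{Implications of the conversion}\label{sec:implications}

The applications below are those of \cite{FLV}, with a better dependence on the number of properties.

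\begin{corollary}\label{cor:multi}
Fix $\Xi$, $\epsilon$, $q$ and $\gamma\in(0,1]$, and let $m=\lfloor q/\gamma\rfloor$. Suppose that each of the pairs $(L'_1,L_1),\ldots,(L'_r,L_r)$ has a non-adaptive $\epsilon/2$-test with $q$ queries and gap at least $\gamma$. Then one sample of expected size
$$O\big((\log2r)^{1/q}\,n^{1-1/(qm)}\big)$$
suffices to $\epsilon$-test all the pairs, with all answers correct with probability at least $9/10$. It also suffices to $\epsilon$-test $(\bigcup_kL'_k,\bigcup_kL_k)$ with error $1/10$, and this test is $1$-sided if all the given tests are. For adaptive tests the same holds with $2$-sided error, and with $\log2rn$ in place of $\log2r$.
\end{corollary}

\begin{proof}
Since $m+1>q/\gamma$, we can apply Theorem \ref{thm:main} or Theorem \ref{thm:adaptive} to every pair, with $\delta=1/(10r)$. We give all the resulting tests the same sample and use a union bound. The test for the union accepts when at least one of them accepts.
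\end{proof}

Consider for example a Merlin-Arthur proof of proximity \cite{MAP} for $L$, with proximity parameter $\epsilon/2$, error $1/3$, $q$ queries, and proofs of $\ell$ bits. Fixing the proof string gives a test with gap $1/3$ for a pair $(L',L)$, where $L'$ consists of the words of $L$ that are accepted with probability at least $2/3$ under this string. These $2^\ell$ sets cover $L$, so Corollary \ref{cor:multi} applies with $m=3q$. In particular, if $\epsilon$-testing $L$ takes $\Omega(n)$ queries in expectation, then $\ell=\Omega(n^{1/(3q)})$.

\begin{thebibliography}{99}

\bibitem{Car}
Carenini. Work on query-to-sample conversion for non-adaptive testers, 2026. Cited as described in \cite[Section 2.3]{GGS2}.

\bibitem{DGL}
M.~Dall'Agnol, T.~Gur and O.~Lachish. A structural theorem for local algorithms with applications to coding, testing, and verification. {\em SIAM Journal on Computing}, 2023. arXiv:2010.04985.

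\bibitem{FGL}
E.~Fischer, Y.~Goldhirsh and O.~Lachish. Partial tests, universal tests and decomposability. In {\em ITCS}, 2014.

\bibitem{FLV}
E.~Fischer, O.~Lachish and Y.~Vasudev. Trading query complexity for sample-based testing and multi-testing scalability. In {\em FOCS}, pages 1163--1182, 2015. Theorem numbers refer to arXiv:1504.00695.

\bibitem{GGS1}
G.~Goldberg, T.~Gur and S.~Saraogi. Nearly tight lower bounds for relaxed locally decodable codes via robust daisies. arXiv:2511.21659, 2025.

\bibitem{GGS2}
G.~Goldberg, T.~Gur and S.~Saraogi. Lower bounds for adaptive relaxed locally decodable codes via the capped Horvitz--Thompson estimator. arXiv:2611.04678, 2026.

\bibitem{Gol}
O.~Goldreich. On the lower bound on the length of relaxed locally decodable codes. ECCC TR23-064, 2023.

\bibitem{GGR}
O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. {\em Journal of the ACM}, 1998.

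\bibitem{GR}
O.~Goldreich and D.~Ron. On sample-based testers. {\em ACM Transactions on Computation Theory}, 2016.

\bibitem{GL}
T.~Gur and O.~Lachish. A lower bound for relaxed locally decodable codes. arXiv:1904.08112, 2019.

\bibitem{MAP}
T.~Gur and R.~D.~Rothblum. Non-interactive proofs of proximity. {\em Computational Complexity}, 2018.

\bibitem{HT}
D.~G.~Horvitz and D.~J.~Thompson. A generalization of sampling without replacement from a finite universe. {\em Journal of the American Statistical Association}, 1952.

\end{thebibliography}

\appendix

\section{Calculations}

We check here that Theorem \ref{thm:main} gives the exact parameters stated in \cite{FLV}.

\begin{calculation}\label{calc:flv}
Theorem 3.1 of \cite{FLV} converts a $1$-sided $\epsilon/2$-test with error $1/(2(q+1))$ to a $1$-sided $p$-sampling $\epsilon$-test with error $1/2$, where $p=O(\log(|\Xi|)q^3n^{-1/q^2}/\epsilon)$. For $q\ge3$, Theorem 5.1 there converts a $2$-sided partial $\epsilon/2$-test with error $1/(4q^3)$ to a $p$-sampling $\epsilon$-test with error $1/10$, where $p=10^3\ln(|\Xi|)q^4n^{-1/q^2}/\epsilon$.

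In both cases the gap is at least $1-1/(2(q+1))$, so $m=q$ gives $\eta\ge1/(2(q+1))$. For $\delta=1/10$, the $q$-th root of the right hand side of \eqref{eq:p} is then at most
$$\big(128q(q+1)^2\ln(10|\Xi|)\big)^{1/q}\,(2/\epsilon)^{1/q^2}\,n^{-1/q^2}\ \le\ 10240\ln(|\Xi|)\,n^{-1/q^2}/\epsilon .$$
Here we used $q(q+1)^2\le8^q$, $\ln(10|\Xi|)\le5\ln|\Xi|$, and $x^{1/k}\le x$ for $x,k\ge1$. This is within the first bound for every $q$, and within the second for $q\ge3$. The further assumptions made in \cite{FLV}, on $n$, on the support and form of the test, and on nontriviality of the pair, are not needed.
\end{calculation}

\end{document}
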